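\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\midn}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Local Maxima of Polynomials on the Discrete Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What becomes of Holzman's problem on strict local maxima when the degree exceeds two? We prove that a real polynomial of fixed degree $d$ on the discrete $n$-cube has at most $(d/2+o(1))\midn$ strict local maxima. The constant is best possible for every even $d$, and we also find the best constant for $d=3$ and $d=5$. For every degree, the same argument gives the best constant for maxima and minima counted together, and the best constant in the Gotsman--Linial problem.
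\end{abstract}

\section{Introduction}

Let $f$ be a real polynomial on $Q_n=\{-1,1\}^n$. A \emph{local maximum} of $f$ is a vertex at which $f$ is strictly larger than at every adjacent vertex. Local minima are defined likewise. Settling a conjecture of Holzman (see \cite{problems}), Spink \cite{spink} showed that a quadratic has at most $\midn$ local maxima. We prove the following for higher degrees. Throughout, $d$ is fixed and $n\to\infty$.

\begin{thm}\label{max}
Let $d\ge2$. A polynomial of degree at most $d$ on $Q_n$ has at most $\bigl(\frac d2+o(1)\bigr)\midn$ local maxima.
\end{thm}

For even $d$ this is sharp. If $t(x)$ is the number of coordinates of $x$ equal to $1$, then
\begin{equation}\label{example}
-\prod_{j=1}^{\lfloor d/2\rfloor}\bigl(t(x)-\lfloor n/2\rfloor-2j\bigr)^2
\end{equation}
has $\lfloor d/2\rfloor$ central layers of local maxima.

As suggested in \cite{problems}, the problem is related to one of Gotsman and Linial \cite{gl}. We identify a function on $Q_n$ with its multilinear representation, so that $\partial_if$ is half the difference of $f$ across an edge in direction $i$. With $\sgn0=1$ and $x$ uniform in $Q_n$, the \emph{total influence} of $\sgn f$ is $I(f)=\sum_i\E|\partial_i\sgn f|$. Gotsman and Linial conjectured that among polynomials of degree $d$ it is maximized by a symmetric one. This is false as an exact statement \cite{chapman,kmw}. After work of Kane \cite{kane2} that determined the exponent of $n$, OpenAI \cite[Theorem 1.1]{openai} recently proved that for all $n$ and all $f$ of degree at most $d$,
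\begin{equation}\label{GL}
I(f)\le 8d\sqrt n.
\end{equation}
We use \eqref{GL} as an input, and show that the conjecture is correct up to a factor $1+o(1)$.

\begin{thm}\label{inf}
Let $d\ge1$. If $f$ has degree at most $d$, then $I(f)\le(d+o(1))\sqrt{2n/\pi}$.
\end{thm}

\begin{cor}\label{ext}
Let $d\ge2$. A polynomial of degree at most $d$ on $Q_n$ has at most $(d-1+o(1))\midn$ local maxima and minima in total.
\end{cor}

\begin{proof}
We use a second moment computation familiar from \cite{drst}. Put $s_i=\sgn\partial_if$ and $\sigma=\frac1n\sum_ix_is_i$, so that $\sigma=\pm1$ at every local extremum. As $s_i$ does not depend on $x_i$, we have $\E[x_is_ix_js_j]=\E[\partial_js_i\,\partial_is_j]$ for $i\ne j$. Hence
\begin{equation}\label{second}
\E\sigma^2\le\frac1n+\frac1n\max_iI(\partial_if).
\end{equation}
Now apply Theorem \ref{inf} in degree $d-1$, and use $2^{-n}\midn\sim\sqrt{2/(\pi n)}$.
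\end{proof}

Theorem \ref{inf} and Corollary \ref{ext} are sharp for every $d$. For both, take the polynomial of degree $d$ in $t(x)$ that equals $(-1)^j$ when $t(x)=\lfloor n/2\rfloor+j$, for $0\le j\le d$.

[For comparison, \eqref{GL} and \eqref{second} give Theorem \ref{max} with $4\sqrt{2\pi}(d-1)\approx10(d-1)$ in place of $d/2$. For $d\ge3$ we know of no better bound in earlier work. For $d=2$, Spink's theorem is more precise than ours, as it has no error term.]

Let $\ord_z\chi$ be the order of vanishing at $z\in\R$ of a nonzero real analytic function $\chi$, and let $J_z(\chi)\in\{0,\pm2\}$ be the jump of $\sgn\chi$ across $z$. We define the weights
\[
m_0(\phi,z)=\ord_z\phi,\qquad m_1(\phi,z)=\tfrac12\ord_z\phi'-\tfrac14J_z(\phi').
\]
These are nonnegative integers. They count the zeros, and the local maxima, that a small perturbation of $\phi$ can have near $z$. Correspondingly, put
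\[
\mu_0(f)=\sqrt{\pi/(2n)}\;I(f),\qquad \mu_1(f)=\sqrt{\pi n/2}\;\Prb(x\text{ is a local maximum of }f).
\]
Both theorems will be reduced to the following statement about polynomials that are close to a function of one linear form. Here $\|\cdot\|$ is the $L^2$ norm for the uniform probability measure.

\begin{thm}\label{local}
Let $\phi$ be a nonconstant real polynomial in one variable, of degree at most $d$. For $n$ in an infinite set, let $\ell_n=\sum_ia_ix_i$ be a linear form on $Q_n$ with $\sum_i a_i^2=1$ and $\max_i|a_i|\to0$. If $h_n$ has degree at most $d$ and $\|h_n-\phi(\ell_n)\|\to0$, then for $\iota=0,1$,
\[
\limsup_n\mu_\iota(h_n)\le\sum_{z\in\R}m_\iota(\phi,z)e^{-z^2/2}.
\]
\end{thm}

No rate of convergence is assumed, so the error may be far larger than the differences between adjacent values of $\phi(\ell_n)$.

In the last section we improve $d/2$ to the optimal $\lfloor d/2\rfloor$ for $d=3,5$. For odd $d\ge7$ we only place the best constant between $(d-1)/2$ and $d/2$.

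\section{Proof}

The letters $C,c$ denote positive constants depending only on $d$. We write $\hat f(S)$ for the coefficients of $f$, and often use $\Var f\le\sum_i\|\partial_if\|^2\le d\Var f$. Besides \eqref{GL}, we need three standard facts.

\begin{itemize}
\item \emph{Hypercontractivity} \cite[Ch.~9]{book}. If $q$ has degree at most $k$ in independent uniform signs, or in independent standard Gaussians, then $\E q^4\le9^k\|q\|^4$ and $\Prb(|q|\ge\|q\|/2)\ge9^{-k}/2$.
\item \emph{Anticoncentration} \cite{cw}. In the Gaussian case, if $q\neq0$, then $\Prb(|q|\le t\|q\|)=O(kt^{1/k})$.
\item \emph{Invariance} \cite{moo}. Let $f_n$ be multilinear of degree at most $d$, with $\|f_n\|\le1$ and $\max_i\|\partial_if_n\|\to0$. Let $\xi_i$ be independent copies of a vector $\xi\in\R^5$ with mean zero, identity covariance and all moments finite. If the random polynomials $u\mapsto f_n(u\cdot\xi_1,\dots,u\cdot\xi_n)$ converge in law for Gaussian $\xi$, then they converge to the same limit for every such $\xi$. (This is the invariance principle for orthonormal ensembles, applied to each linear combination of the coefficients.)
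\end{itemize}

A \emph{directed edge} is a pair $(x,i)\in Q_n\times[n]$. Let $\mathcal E_0(f)$ consist of those with $\partial_i\sgn f(x)\ne0$, and $\mathcal E_1(f)$ of those for which $x$ is a local maximum. Then $\mu_\iota(f)=\sqrt{\pi n/2}\,\Prb(\mathcal E_\iota(f))$. By \eqref{GL} and \eqref{second}, $\mu_\iota\le C$ in every dimension. A local maximum remains one in any subcube containing it, so $\mathcal E_\iota(f)$ has density at most $C/\sqrt k$ among the directed edges of any $k$-dimensional subcube. It follows that a polynomial which is small on the cube is also small on $\mathcal E_\iota(f)$:

\begin{lem}\label{trace}
If $\deg f\le d$ and $\deg q\le2d$, then $\E[1_{\mathcal E_\iota(f)}\,q(x)^2]\le Cn^{-1/2}\|q\|^2$.
\end{lem}

\begin{proof}
Order the coordinates at random, and let $i$ be the first. Put $n_t=\lceil n/2^t\rceil$ for $0\le t\le L$, where $L$ is least with $n_L=1$. Let $D_t$ be the subcube through $x$ in which the first $n_t$ coordinates are free, and let $q_t$ be the mean of $q$ on $D_t$. This is a martingale, and
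\[
\|q_{t+1}-q_t\|^2\le\|q-q_t\|^2\le\sum_S\hat q(S)^2\,|S|\frac{n_t}n\le\frac{2dn_t}{n}\|q\|^2 .
\]
Given $D_0,\dots,D_t$, the pair $(x,i)$ is a uniform directed edge of $D_t$, so it lies in $\mathcal E=\mathcal E_\iota(f)$ with probability at most $Cn_t^{-1/2}$. Therefore
\[
\|1_{\mathcal E}q\|\le Cn^{-1/4}|q_0|+C\sum_{t=1}^Ln_t^{-1/4}\|q_t-q_{t-1}\|+\|q-q_L\|
\le C\|q\|n^{-1/2}\sum_{t=0}^Ln_t^{1/4},
\]
and the last sum is at most $Cn^{1/4}$.
\end{proof}

If $h$ changes sign along an edge and $t\ne0$, then $|h-t|\ge|t|$ at one of its ends. Thus
\begin{equation}\label{nearconst}
\mu_0(h)\le C\min\bigl(1,\|h-t\|^2/t^2\bigr).
\end{equation}
For nonconstant $h$ of degree at most $d$, define
\[
\rho(h)=\frac{\max_i\|\partial_ih\|^2}{\Var h},\qquad
\alpha_\iota(h)^2=\frac{\sum_{|S|>\iota}\hat h(S)^2}{\sum_{|S|\ge\iota}\hat h(S)^2}.
\]

\begin{lem}\label{inactive}
We have $\mu_\iota(h)\le C(\alpha_\iota(h)^2+\rho(h)^{1/4})$. Moreover, the set $F$ of local maxima of $h$ satisfies
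\begin{equation}\label{gradient}
\E\bigl[1_F|\nabla h|^2\bigr]\le Cn^{-1/2}\rho(h)^{1/4}\Var h.
\end{equation}
\end{lem}

\begin{proof}
Scale so that $\Var h=1$. On $F$ we have $|\partial_ih|=x_i\partial_ih$, and so
\[
|\nabla h|^2\le\Bigl(\sum_ix_i\partial_ih\Bigr)\Bigl(\sum_i(\partial_ih)^4\Bigr)^{1/4}.
\]
Here $\|\sum_ix_i\partial_ih\|\le d$, and $\sum_i\E(\partial_ih)^4\le C\rho(h)$ by hypercontractivity. H\"older's inequality with exponents $2,4,4$ and Lemma \ref{trace} give \eqref{gradient}.

For the first claim we may assume $\alpha_\iota\le1/2$. If $\iota=0$, use \eqref{nearconst} with $t=\E h$. If $\iota=1$, then $|\E\nabla h|^2\ge3/4$ and $\E|\nabla h-\E\nabla h|^2\le d\alpha_1^2$. Integrate $|\E\nabla h|^2\le2|\nabla h|^2+2|\nabla h-\E\nabla h|^2$ over $F$, and use \eqref{gradient} and Lemma \ref{trace}.
\end{proof}

\subsection{Proof that Theorem \ref{local} implies Theorems \ref{max} and \ref{inf}}

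Fix $\iota\in\{0,1\}$ and drop it from $m$, $\mu$, $\alpha$ and $\mathcal E$. Let $\Lambda=\limsup_n\max_f\mu(f)$, the maximum being over all $f$ of degree at most $d$ on $Q_n$. We must show that $\Lambda\le d$ if $\iota=0$, and $\Lambda\le d/2$ if $\iota=1$. We may assume $\Lambda>0$.

We will restrict $f$ to a random subcube with a small proportion of free coordinates. Apart from a negligible contribution, Lemma \ref{inactive} or Theorem \ref{local} applies to the restriction. The resulting bounds are then added up by counting zeros of trigonometric polynomials on great circles. That count is the idea behind Kane's sharp bound on Gaussian surface area \cite{kane1}. The use of random restrictions together with invariance follows \cite{drst,kane2}.

\paragraph{Curves on the sphere.}
Let $P$ be a nonconstant polynomial function of degree at most $d$ on the unit sphere $S^2$. Let $\Sigma$ be its zero set if $\iota=0$, and its set of critical points if $\iota=1$. This is a real algebraic set of dimension at most one. Apart from finitely many \emph{exceptional} points, it consists of analytic arcs along which $P$ equals a constant $b$, and $P-b$ has a constant order of vanishing $k>\iota$. Near a point of such an arc we have
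\begin{equation}\label{normal}
P=b\pm w^k,
\end{equation}
where $w$ is analytic, vanishes on the arc, and has nonzero gradient. We call $\pm z^k$ the \emph{type} of the point, choosing the plus sign when $k$ is odd, and we give the point the weight $m(\pm z^k,0)$. Let $W(P)$ be the weighted length of $\Sigma$.

Almost every great circle avoids the exceptional points, meets $\Sigma$ transversally, and carries a nonconstant restriction $g$ of $P$. The weight of a crossing at $u$ is then $m(g,u)$. Both $g$ and $g'$ have at most $2d$ zeros per period, counted with multiplicity, and the jumps of $\sgn g'$ sum to zero. Hence
\[
\sum_um_0(g,u)\le2d,\qquad\sum_um_1(g,u)\le d.
\]
By Crofton's formula, a random great circle meets a curve of length $L$ in $L/\pi$ points on average. So $\Sigma$ has length at most $2\pi d$, the possible types are bounded in number, and
\begin{equation}\label{crofton}
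W(P)\le2\pi A\quad\text{for all nonconstant }P\text{ of degree at most }d,
\end{equation}
where $A=d$ if $\iota=0$, and $A=d/2$ if $\iota=1$. \emph{We will prove that $\Lambda\le A$ for every $A$ satisfying \eqref{crofton}.}

First we show how to read off $W(P)$ from small circles. Let $\mathbb S$ be the $L^2$ unit sphere in the space of real trigonometric polynomials with frequencies in $[\iota,d]$. For nonconstant $\psi$ of degree at most $d$, let $[\psi]\in\mathbb S$ be its normalized projection to this space. Let $\alpha(\psi)$ be the norm of the part of $[\psi]$ with frequencies greater than $\iota$. For $\psi\in\mathbb S$, put
\[
K(\psi)=\max\Bigl\{\sum_{|z|\le1}m(\phi,z)\;:\;\psi(\theta)=\phi(\cos(\theta-\theta_0))\text{ with }\phi\text{ a polynomial and }\theta_0\in\R\Bigr\},
\]
and put $K(\psi)=0$ if there is no such representation.

The function $K$ is bounded and upper semicontinuous. Indeed, the representations of a convergent sequence have a convergent subsequence. A small perturbation of a polynomial does not increase the total order of its real zeros near a given point, and does not change the total jump of its sign there. Also $K$ vanishes where $\alpha$ is small, since then $\phi^{(\iota)}$ is close to a nonzero constant. Call $K'$ a \emph{test function} if it is continuous on $\mathbb S$, satisfies $K'\ge K$, and vanishes where $\alpha$ is sufficiently small. Then $K$ is a decreasing limit of test functions, for instance of $\sup_{\psi'}(K(\psi')-j\|\psi-\psi'\|)$ as $j\to\infty$.

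For $0<r<1/2$, take a uniformly random orthonormal frame $(y,e,e')$, and set
\[
e_\theta=e\cos\theta+e'\sin\theta,\qquad \psi_r(\theta)=P\bigl(\sqrt{1-r^2}\,y+re_\theta\bigr).
\]
By analyticity, $\psi_r$ is almost surely nonconstant.

\begin{lem}\label{sphere}
\emph{(i)} $\Prb(\alpha(\psi_r)\ge t)\le Cr/t$ for all $t>0$.

\emph{(ii)} For every $\eta>0$ there is a test function $K'$, independent of $P$, such that $\limsup_{r\to0}r^{-1}\E K'[\psi_r]\le A+\eta$.
\end{lem}

\begin{proof}
Let $g$ be a nonzero trigonometric polynomial of degree at most $d$, possibly with complex coefficients. For real $u$, let $\Delta_g(u)$ be the smaller of $1$ and the distance from $u$ to the complex zeros of $g$. Factorizing $g$ gives $|g'/g|\le C/\Delta_g$. Hence
\begin{equation}\label{roots}
\Bigl|\frac{g(u+v)}{g(u)}-1\Bigr|\le\frac{C|v|}{\Delta_g(u)}\quad\text{for }|v|\le\tfrac12\Delta_g(u),\qquad
\bigl|\{u\in[0,2\pi]:\Delta_g(u)<s\}\bigr|\le Cs.
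\end{equation}

Put $g_\theta(u)=P(y\cos u+e_\theta\sin u)$. Suppose that $M\ge4$, and that $\Delta_{g_\theta^{(\iota)}}(0)\ge Mr$ for at least half of all $\theta$. For these $\theta$, by \eqref{roots},
\[
\psi_r(\theta)=\begin{cases}
P(y)+O(|P(y)|/M)&\text{if }\iota=0,\\
P(y)+\arcsin(r)\,\nabla P(y)\cdot e_\theta+O(r|\nabla P(y)|/M)&\text{if }\iota=1,
\end{cases}
\]
where the gradient is taken along the sphere. The error is a trigonometric polynomial of degree at most $d$. Interpolating at $2d+1$ well separated points extends the bound on it to all $\theta$, so $\alpha(\psi_r)\le C/M$. Take $M$ to be a large multiple of $1/t$, and apply the second part of \eqref{roots} on each great circle. For any open $U\subseteq S^2$ we obtain
\begin{equation}\label{weak}
\begin{split}
\Prb(y\in U,\ \alpha(\psi_r)\ge t)&\le2\,\Prb\bigl(y\in U,\ \Delta_{g_0^{(\iota)}}(0)<Mr\bigr)\\
&\le\frac{Cr}t\,\Prb(\text{a random great circle meets }U).
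\end{split}
\end{equation}
This proves (i).

Now let $K'$ be a test function, and let $U$ be a union of small caps around the exceptional points. By \eqref{weak}, the contribution of $y\in U$ to $r^{-1}\E K'[\psi_r]$ tends to zero with the radius of the caps, uniformly in $r$. If $y$ is bounded away from $\Sigma$, then $\alpha(\psi_r)=O(r)$, and there is no contribution for small $r$. The remaining points are covered by finitely many charts \eqref{normal}. In such a chart, with $v=w(y)/(r|\nabla w(y)|)$,
\[
[\psi_r]=\bigl[\pm(v+\cos(\theta-\theta_0)+O(r))^k\bigr],
\]
where $\theta_0$ is uniform and the implied constant depends on $P$ and $U$. Thus $\alpha(\psi_r)=O(1/|v|+r)$, and only bounded $v$ contribute. For these, the area element is $(1+o(1))\,r\,dv$ times arc length on $\Sigma$. If $L_{k,\pm}$ is the length of the part of $\Sigma$ of type $\pm z^k$, we conclude that
\[
\lim_{r\to0}r^{-1}\E K'[\psi_r]=\frac1{4\pi}\sum_{k,\pm}L_{k,\pm}\int_\R\E_{\theta_0}K'\bigl[\pm(v+\cos(\theta-\theta_0))^k\bigr]\,dv.
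\]
For $v\ne0$, the function $(v+\cos(\theta-\theta_0))^k$ has only one axis of symmetry, as its top two frequencies show. With $K$ in place of $K'$, the integrand is therefore $m(\pm z^k,0)1_{|v|\le1}$ almost everywhere, and the right side is $W(P)/(2\pi)\le A$. The types and lengths are bounded independently of $P$, so (ii) follows on letting $K'$ decrease to $K$.
\end{proof}

\paragraph{Removing influential coordinates.}

\begin{lem}\label{regular}
There are $f_n$ of degree at most $d$ on $Q_n$, for $n$ in an infinite set, with $\mu(f_n)\to\Lambda$, $\|f_n\|=1$, $\inf_n\Var f_n>0$ and $\max_i\|\partial_if_n\|\to0$.
\end{lem}

\begin{proof}
Start with any $f_n$ such that $\mu(f_n)\to\Lambda$ and $\|f_n\|=1$, with $\E f_n=0$ if $\iota=1$. Order the coordinates so that $\|\partial_if_n\|^2\le d/i$. After passing to a subsequence, each coefficient of $f_n$ converges to that of some $g\in L^2(\{-1,1\}^{\mathbb N})$ with $\|g\|\le1$.

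Suppose that $\|g\|=1$, so that $f_n\to g$ in $L^2$. Put $q=g$ if $\iota=0$. If $\iota=1$, put $q=\partial_ig$ for some $i$ with $\partial_ig\ne0$. By martingale convergence, for any $\eta>0$ we can fix finitely many coordinates to get a subcube $D$ on which $q$ has mean $t\ne0$ and variance at most $\eta t^2$. If $\iota=1$, we may also fix $x_i=-\sgn t$, since $q$ does not depend on $x_i$. Every local maximum of $f_n$ in $D$ then has $|\partial_if_n-t|\ge|t|$. By \eqref{nearconst} or Lemma \ref{trace}, applied on $D$, the density of $\mathcal E(f_n)$ in $D$ is at most $(C\eta+o(1))n^{-1/2}$. In each parallel subcube it is at most $(\Lambda+o(1))\sqrt{2/(\pi n)}$, and the edges in the fixed directions have density $O(1/n)$. For small $\eta$ this contradicts $\mu(f_n)\to\Lambda$.

Hence $\|g\|<1$. Let $L=o(\sqrt n)$ tend to infinity so slowly that $\sum_{S\subseteq[L]}\hat f_n(S)^2\to\|g\|^2$. Obtain $h$ from $f_n$ by fixing the first $L$ coordinates at random. We have $\mu(h)\le\Lambda+o(1)$ for every outcome, and $\E\mu(h)\ge\mu(f_n)-o(1)$. So $\mu(h)\to\Lambda$ in probability. Moreover $\E\Var h\to1-\|g\|^2>0$, and hypercontractivity gives
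\[
\E\|h\|^4\le9^d,\qquad\E\sum_i\|\partial_ih\|^4\le9^d\sum_{i>L}(d/i)^2\to0 .
\]
So with probability bounded away from zero, $\Var h$ is bounded below and $\|h\|$ is bounded above. Suitable outcomes of $h/\|h\|$ form the required sequence.
\end{proof}

\paragraph{Recognizing a function of one linear form.}
Let $G^1,\dots,G^4$ be independent standard Gaussian vectors. For nonconstant $h$, define
\[
\psi_h(\theta)=h(G^1\cos\theta+G^2\sin\theta),\qquad
\Gamma=\E[\nabla h\,\nabla h^{\mathsf T}],\qquad
\zeta(h)^2=1-\frac{\tr(\Gamma^2)}{(\tr\Gamma)^2}.
\]
As $h$ is multilinear, $\Gamma$ is the same for Gaussian inputs as for uniform signs.

\begin{lem}\label{compact}
For every test function $K'$ and every $t>0$ there is $\kappa>0$ with the following property. If $\deg h\le d$, $\alpha(h)\ge t$, $\rho(h)<\kappa$ and $\zeta(h)<\kappa$, then $\mu(h)\le\E K'[\psi_h]+t^2$.
\end{lem}

\begin{proof}
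Otherwise take counterexamples with $\rho,\zeta\to0$. Their dimensions tend to infinity. Normalize so that $\Var h=1$, and so that $\E h=0$ if $\iota=1$. If $\iota=0$, then $\E h$ is bounded because $\alpha(h)\ge t$. We have $1\le\tr\Gamma\le d$, and the largest eigenvalue of $\Gamma$ is $\lambda=\tr\Gamma-o(1)$. Its unit eigenvector $a$ satisfies $\lambda a_i^2\le\Gamma_{ii}\le\rho(h)$, so $\max_i|a_i|\to0$.

Let $H_j$ be the symmetric $j$-tensor with entries $\hat h(\{i_1,\dots,i_j\})$ at distinct indices, and zero elsewhere. Let $H_j'$ be obtained by projecting its first factor onto $a^\perp$. In the Euclidean norm,
\[
\sum_{j=1}^d\frac{|H_j'|^2}{(j-1)!}=\tr\Gamma-\lambda\to0.
\]
By symmetry the same holds for every factor. Along a subsequence, then, $\E h$ converges and $H_j=c_ja^{\otimes j}+o(1)$ for constants $c_j$. Up to $o(1)$ in $L^2$, the polynomial $h$ is thus a fixed linear combination of the elementary symmetric polynomials in the $a_ix_i$.

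On the cube, the power sums $\sum_i(a_ix_i)^k$ equal $a\cdot x$ for $k=1$, equal $1$ for $k=2$, and tend uniformly to $0$ for $k\ge3$. Newton's identities give $\|h-\phi(a\cdot x)\|\to0$ for a fixed nonconstant $\phi$ of degree at most $d$. For Gaussian inputs, the power sums with $k\ge2$ have the same limits in probability. Hence $\psi_h$ converges in law to $\psi(\theta)=\phi(Z_1\cos\theta+Z_2\sin\theta)$, where $Z$ is standard Gaussian in $\R^2$. It follows that
\[
\lim\E K'[\psi_h]\ge\E K[\psi]\ge\sum_zm(\phi,z)\,\Prb(|Z|\ge|z|)=\sum_zm(\phi,z)e^{-z^2/2}.
\]
This contradicts Theorem \ref{local}.
\end{proof}

\paragraph{The random restriction.}
Take $f_n$ as in Lemma \ref{regular}, and let $\xi_i$ be independent standard Gaussians in $\R^5$. The polynomials $f_n(u\cdot\xi_1,\dots,u\cdot\xi_n)$ in $u=(u_0,\dots,u_4)$ have coefficients bounded in $L^2$. Along a subsequence they converge in law to a random polynomial $P$, whose law is rotation invariant. Let $S^2$ be the unit sphere in the coordinates $u_0,u_1,u_2$, and put $\Omega=\partial P/\partial u_3+\mathrm i\,\partial P/\partial u_4$. For fixed distinct $u,u'\in S^2$, almost surely
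\begin{equation}\label{nondeg}
P(u)\ne P(u')\quad\text{and}\quad\Omega(u)\ne0.
\end{equation}
This follows from anticoncentration. Indeed, $P(u)-P(u')$ and $\operatorname{Re}\Omega(u)$ are limits of Gaussian polynomials with mean squares at least $c|u-u'|^2\Var f_n$ and $\Var f_n$, provided that $u\cdot u'\ge0$. We assert and use \eqref{nondeg} only for such pairs.

Fix $0<r<1/2$. Let $B_i\in\{0,1\}$ be independent with mean $r^2$. Obtain $h$ from $f_n$ by giving a uniformly random value $x_i$ to each coordinate with $B_i=0$. The number of free coordinates is $(1+o(1))r^2n$ except with probability $o(1/n)$. Since $\E I(h)=r^2I(f_n)$, and local maxima survive restriction, we have
\begin{equation}\label{restrict}
\mu(f_n)\le r^{-1}\E\mu(h)+o(1).
\end{equation}
Apply invariance to the vectors
\[
\xi_i=\Bigl(\frac{(1-B_i)x_i}{\sqrt{1-r^2}},\frac{B_iG^1_i}r,\dots,\frac{B_iG^4_i}r\Bigr).
\]
It shows that the polynomial $v\mapsto h(v_1G^1+\dots+v_4G^4)$ converges in law to $v\mapsto P(\sqrt{1-r^2},rv)$. In particular $\psi_h$ converges in law to $\psi_r$, now formed from the random polynomial $P|_{S^2}$. We draw three conclusions.

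\smallskip
\emph{(a) With probability tending to one, $h$ is nonconstant, and $\rho(h)\to0$ in probability.}
Given $h$, the mean square of $\psi_h(0)-\psi_h(\pi/2)$ is $2\Var h$. So $1/\Var h$ is bounded in probability, by \eqref{nondeg}. Also $\E\sum_i\|\partial_ih\|^4\le9^d\sum_i\|\partial_if_n\|^4\to0$.

\smallskip
\emph{(b) For every $t>0$ we have $\limsup_n\Prb(\alpha(h)\ge t)\le Cr/t$.}
Given $h$, the process $\psi_h$ is stationary with $\E[\psi_h(0)\psi_h(\theta)]=\sum_S\hat h(S)^2\cos^{|S|}\theta$. Its $j$th Fourier coefficient therefore has mean square at least $2^{-j}\sum_{|S|=j}\hat h(S)^2$. Its part with frequencies at least $\iota$ has mean square at most $\sum_{|S|\ge\iota}\hat h(S)^2$. By hypercontractivity and Markov's inequality, $\alpha(\psi_h)\ge c\,\alpha(h)$ with conditional probability at least $c$. Now use Lemma \ref{sphere}(i).

\smallskip
\emph{(c) For every $\kappa>0$ we have $\limsup_n\Prb(\zeta(h)\ge\kappa)=o(r)$ as $r\to0$.}
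Put $\omega_j=\nabla h(G^j)\cdot(G^3+\mathrm iG^4)$ for $j=1,2$. Given $h$,
\[
\E|\omega_j|^2=2\tr\Gamma,\qquad\E\bigl(\operatorname{Im}\overline{\omega_1}\omega_2\bigr)^2=2\zeta(h)^2(\tr\Gamma)^2 .
\]
As in (b), $|\sin\arg(\omega_2/\omega_1)|\ge c\,\zeta(h)$ with conditional probability at least $c$. The pair $(\omega_1,\omega_2)$ converges in law to $(rg(0),rg(\tau))$, where $g$ is the restriction of $\Omega$ to a great circle and $\cos\tau=1-r^2$, so that $\tau\le2r$. By rotation invariance, the limit superior in (c) is at most $C$ times the expected measure of
\[
\bigl\{u\in[0,2\pi]:\ |\sin\arg(g(u+\tau)/g(u))|\ge c\kappa\bigr\}.
\]
Almost surely $g\ne0$, and then this measure is at most $Cr/\kappa$ by \eqref{roots}. But $\arg g$ modulo $\pi$ extends continuously through the real zeros of $g$. So for each such $g$ the measure is zero once $r$ is small enough. Dominated convergence gives (c).

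\smallskip
Finally, fix $\eta,t>0$. Take $K'$ from Lemma \ref{sphere}(ii), and then $\kappa$ from Lemma \ref{compact}. By Lemma \ref{inactive}, (a) and (b), the restrictions with $\alpha(h)<t$ contribute at most $C\int_0^t2u\,(r/u)\,du\le Crt$ to $\limsup_n\E\mu(h)$. By (b), those to which Lemma \ref{compact} applies contribute at most $\E K'[\psi_r]+Crt$. The rest contribute $o(r)$, by (a), (c) and $\mu\le C$. Hence \eqref{restrict} gives
\[
\Lambda\le r^{-1}\E K'[\psi_r]+Ct+o(1)\qquad(r\to0).
\]
By Lemma \ref{sphere}(i), $r^{-1}\E(K'[\psi_r]\mid P)$ is bounded uniformly in $r$ and $P$. Lemma \ref{sphere}(ii) and Fatou's lemma therefore give $\Lambda\le A+\eta+Ct$. As $\eta$ and $t$ were arbitrary, $\Lambda\le A$. \qed

\subsection{Proof of Theorem \ref{local}}

The idea is that exchanging two coordinates with nearly equal coefficients in $\ell$ rarely changes the sign of $h$, or of its derivatives. This symmetry is enough for a version of Rolle's theorem.

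We omit the index $n$, assume that all $a_i\ge0$ by changing signs of variables, and pass to subsequences freely. By the central limit theorem, $\ell$ tends in law to a standard Gaussian, whose density we call $\gamma$. Let $\chi\ne0$ be a fixed polynomial in one variable of degree at most $d$. A polynomial $p$ of degree at most $d$, which may be random but is independent of $x$, has \emph{profile} $\chi$ if $\E\|p-\chi(\ell)\|^2\to0$.

Fix $0<\eps<1/2$. A \emph{block} is a set $T\subseteq[n]$, depending on $n$, such that
\begin{itemize}
\item its size $N$ is even, and $N/n$ tends to a positive limit;
\item $\sum_{i\in T}a_i^2\le1/2$;
\item the numbers $\sqrt n\,a_i$ for $i\in T$ lie in a fixed closed subinterval of $(0,\infty)$ of length at most $\eps$, and their mean tends to a limit $b_T$.
\end{itemize}
Given a block, $i$ and $j$ will be uniform elements of $T$, independent of each other and of $x$ and $p$. The constants $C$ do not depend on $\eps$ or on the block, although the $o(1)$ terms may.

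If $p$ has a nonconstant profile $\chi$, then $a_j^{-1}\partial_jp$ has profile $\chi'$. Indeed, $a_j^{-1}\partial_j(\chi(\ell))$ is an average of $\chi'$ over points within $2a_j$ of $\ell$. The error $q=p-\chi(\ell)$ satisfies $\E_j\|a_j^{-1}\partial_jq\|^2\le d\|q\|^2/(N\min_{k\in T}a_k^2)$, and the denominator is bounded below.

\begin{lem}\label{swap}
Let $T$ be a block, let $p$ have a profile, and let $y$ be $x$ with coordinates $i$ and $j$ exchanged. Then $\Prb(\sgn p(x)\ne\sgn p(y))\le(C\eps+o(1))n^{-1/2}$.
\end{lem}

\begin{proof}
We may condition on $i\ne j$, and choose $\{i,j\}$ as a random pair in a random perfect matching of $T$. Given the matching, let $D$ be the set of points obtainable from $x$ by exchanging matched pairs. This is a cube with one coordinate for each pair on which $x$ takes unequal values, and $p$ has degree at most $d$ on it. The probability in question is
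\[
\frac2N\,\E I(p|_D)\le CN^{-1/2}\,\E\mu_0(p|_D),
\]
where $\mu_0=0$ in dimension zero. On $D$, the form $\ell$ is a constant $\ell_D$ plus a linear form of norm at most $\beta=\eps\sqrt{N/n}$. So it suffices to prove
\begin{equation}\label{flat}
\E\mu_0(p|_D)\le C\beta+o(1).
\end{equation}

The constant $\ell_D$ is the sum of $\sum_{k\notin T}a_kx_k$, which has variance at least $1/2$, and an independent variable. By the central limit theorem, it lies in any given interval of length $u$ with probability at most $u+o(1)$, uniformly over intervals. Let $\chi$ be the profile of $p$, and let $\Delta$ be the distance from $\ell_D$ to the complex zeros of $\chi$. Then $1/\chi(\ell_D)$ is bounded in probability, and $\E\min(1,\beta^2/\Delta^2)\le C\beta+o(1)$.

We have $|\chi(\ell)/\chi(\ell_D)-1|\le(1+|\ell-\ell_D|/\Delta)^d-1$. When $\Delta\ge\beta$, Khintchine's inequality bounds the $L^2(D)$ norm of this by $C\beta/\Delta$. The $L^2(D)$ norm of $p-\chi(\ell)$ tends to zero in probability. Now \eqref{nearconst}, with $t=\chi(\ell_D)$, gives \eqref{flat}.
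\end{proof}

\begin{lem}\label{rolle}
Let $T$ be a block, let $p$ have profile $\chi$, and put $s=\sgn p$. Then
\begin{align*}
\sqrt n\,\E\,\partial_is&=b_T\sum_zJ_z(\chi)\gamma(z)+o(1),\\
\sqrt n\,\E|\partial_is|&\le2b_T\sum_z\ord_z(\chi)\gamma(z)+C\eps+o(1).
\end{align*}
\end{lem}

\begin{proof}
Let $w:\R\to[0,1]$ be smooth and constant outside a compact set. We establish three estimates.

First, let $\tilde s$ be a $\pm1$-valued function, independent of $i$, that equals $\sgn\tilde\chi(\ell)$ with probability $1-o(1)$ for some polynomial $\tilde\chi\ne0$. Summation by parts gives
\[
\E[w(\ell)\partial_i\tilde s]=\E\bigl[\tilde s\,\bigl(x_iw(\ell)-\partial_i(w(\ell))\bigr)\bigr].
\]
Average over $i$. The variable $\sqrt n\,\E_ix_i$ is bounded in $L^2$, and it tends jointly with $\ell$ to a centered Gaussian pair with covariance $b_T$. Also $\sqrt n\,\E_i\partial_i(w(\ell))=b_Tw'(\ell)+o(1)$ uniformly. As $(zw-w')\gamma=-(w\gamma)'$, we get
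\begin{equation}\label{flux}
\sqrt n\,\E[w(\ell)\partial_i\tilde s]\to-b_T\int\sgn(\tilde\chi)\,(w\gamma)'=b_T\sum_zJ_z(\tilde\chi)w(z)\gamma(z).
\end{equation}
With $w=1$ and $\tilde s=s$, this is the first claim.

Second, suppose that $w$ vanishes near all real zeros of $\chi$. For large $n$, at the two ends of an edge $(x,i)$ with $w(\ell(x))\ne0$, the values of $\chi(\ell)$ have the same sign and are bounded away from zero. If $s$ changes along this edge, then $|p-\chi(\ell)|$ is bounded away from zero at one end. Since $n/N$ is bounded, Lemma \ref{trace} gives
\begin{equation}\label{away}
\sqrt n\,\E[w(\ell)|\partial_is|]\to0 .
\end{equation}

Third, put $s'=\sgn\partial_jp$. We claim that for any $w$ as above,
\begin{equation}\label{step}
\E[w(\ell)|\partial_is|]\le\E[w(\ell)\partial_i(ss')]+\E[w(\ell)|\partial_is'|]+(C\eps+o(1))n^{-1/2}.
\end{equation}
Consider the square through $x$ in directions $i,j$. By Lemma \ref{swap}, at the cost of the error term we may assume that $i\ne j$, and that $s$ agrees at the two corners with $x_i\ne x_j$. We show that then $|\partial_is|\le\partial_i(ss')+|\partial_is'|$ at $x$.

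Let $x^-$ and $x^+$ be $x$ with its $i$th coordinate set to $-1$ and to $1$. We have
\[
\partial_i(ss')=s'(x^-)\,\partial_is+s(x^+)\,\partial_is'=s'(x^+)\,\partial_is+s(x^-)\,\partial_is' .
\]
This settles the case $\partial_is=0$, so suppose $\partial_is\ne0$. If $x_j=-1$, then raising coordinate $j$ of $x^-$ changes $s$ in the same way as raising coordinate $i$, and so $s'(x^-)=\partial_is$. If $x_j=1$, then lowering coordinates of $x^+$ shows in the same way that $s'(x^+)=\partial_is$. In both cases $\partial_i(ss')\ge1-|\partial_is'|$. This proves \eqref{step}.

Now let $z$ be a real zero of $\chi$, of order $k$. Choose $w_z$ equal to $1$ near $z$, with support so small that on it $\chi^{(k)}$ has no zero, and $\chi,\dots,\chi^{(k-1)}$ vanish only at $z$. Take independent uniform $j_1,\dots,j_k\in T$. Define $p_0=p$, $p_t=a_{j_t}^{-1}\partial_{j_t}p_{t-1}$ and $s_t=\sgn p_t$, so that $p_t$ has profile $\chi^{(t)}$. For $t<k$, the sign of $\chi^{(t)}\chi^{(t+1)}$ jumps by $+2$ at $z$. Apply \eqref{step} to $p_0,\dots,p_{k-1}$, then \eqref{flux} to each $s_ts_{t+1}$, and finally \eqref{away} to $p_k$. The result is
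\[
\sqrt n\,\E[w_z(\ell)|\partial_is|]\le2kb_T\gamma(z)+C\eps+o(1).
\]
Choose the $w_z$ with disjoint supports, sum over $z$, and apply \eqref{away} to $1-\sum_zw_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $\iota=0$]
By \eqref{GL} applied in subcubes, any $k$ coordinates contribute at most $8d\sqrt k$ to $I(h)$. At most $\eps^2n$ coordinates have $\sqrt n\,a_i>1/\eps$, so these contribute at most $C\eps\sqrt n$.

The coordinates with $\sqrt n\,a_i\le\eps$ contribute $\E I(h|_D)$, where $D$ is a random subcube in which exactly these are free. The proof of \eqref{flat} applies to this $D$ with $\beta=\eps$, so the contribution is at most $(C\eps+o(1))\sqrt n$.

Split the remaining coordinates into boundedly many sets of size at most $\eps^2n/2$, in each of which $\sqrt n\,a_i$ lies in a fixed interval of length $\eps$. After passing to a subsequence and discarding $o(n)$ coordinates, these sets are blocks. They satisfy $\sum_T(|T|/n)b_T\le n^{-1/2}\sum_ia_i+o(1)\le1+o(1)$. Lemma \ref{rolle} now gives
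\[
n^{-1/2}I(h)\le2\sum_zm_0(\phi,z)\gamma(z)+C\eps+o(1).
\]
Since $2\sqrt{\pi/2}\,\gamma(z)=e^{-z^2/2}$ and $\eps$ is arbitrary, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $\iota=1$]
Let $F$ be the set of local maxima of $h$. We may assume that the empirical distribution of the numbers $\sqrt n\,a_i$ converges. The limit has second moment at most $1$. So either it has an atom at $0$, or its support meets $(0,1]$.

In the first case there is a set $T$, with $|T|/n$ bounded below, such that $\sum_{i\in T}a_i^2\to0$. Put $\ell'=\sum_{i\notin T}a_ix_i$. Then $\E|\nabla h-\phi'(\ell')a|^2\to0$, and in particular $\rho(h)\to0$. By \eqref{gradient} and Lemma \ref{trace}, $\E[1_F\,\phi'(\ell')^2]=o(n^{-1/2})$. Given the coordinates outside $T$, the set $F$ has probability at most $C|T|^{-1/2}$. For every $\eta>0$ we thus have
\[
\Prb(F)\le C|T|^{-1/2}\,\Prb(|\phi'(\ell')|\le\eta)+o(n^{-1/2}).
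\]
As $\ell'$ is asymptotically Gaussian, letting $\eta\to0$ shows that $\mu_1(h)\to0$.

In the second case there is a block $T$ with $b_T\le1+\eps$. Put
\[
s_k=\sgn\partial_kh,\qquad\sigma=\frac1N\sum_{k\in T}x_ks_k,\qquad\tau=\max(\sigma,0).
\]
Then $\Prb(F)\le\E[\sigma\tau]=\E[x_is_i\tau]$. Applying \eqref{second} and \eqref{GL} in subcubes gives $\E\sigma^2\le CN^{-1/2}$. Hence $|\E[x_js_i\tau]|\le\|\E_jx_j\|\,\|\sigma\|\le CN^{-3/4}$. Let $y$ be $x$ with coordinates $i,j$ exchanged. The exchange preserves the measure and reverses the sign of $x_i-x_j$, so
\begin{align*}
\Prb(F)&\le\E[(x_i-x_j)s_i(x)\tau(x)]+o(n^{-1/2})\\
&=\tfrac12\E\bigl[(x_i-x_j)\bigl(s_i(x)\tau(x)-s_i(y)\tau(y)\bigr)\bigr]+o(n^{-1/2})\\
&\le\tfrac12\E\bigl[(x_i-x_j)\bigl(s_i(x)-s_i(y)\bigr)\tau(x)\bigr]+\E|\sigma(x)-\sigma(y)|+o(n^{-1/2}).
\end{align*}
For a further independent uniform $k\in T$, the polynomial $a_k^{-1}\partial_kh$ has profile $\phi'$. By Lemma \ref{swap},
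\[
\E|\sigma(x)-\sigma(y)|\le2\,\Prb(s_k(x)\ne s_k(y))+4/N\le(C\eps+o(1))n^{-1/2}.
\]
The first term in the bound for $\Prb(F)$ equals $-2\,\E[1_{x_i\ne x_j}\,\tau\,\partial_js_i]$. We have $0\le\tau\le1$, and $\partial_js_i$ depends on neither $x_i$ nor $x_j$. So this term is at most
\[
\Prb(\partial_js_i=-1)=\tfrac12\E|\partial_js_i|-\tfrac12\E\,\partial_js_i .
\]
Lemma \ref{rolle}, applied to $a_i^{-1}\partial_ih$ in the direction $j$, now yields
\[
\sqrt n\,\Prb(F)\le b_T\sum_z\bigl(\ord_z\phi'-\tfrac12J_z(\phi')\bigr)\gamma(z)+C\eps+o(1).
\]
The sum is $2\sum_zm_1(\phi,z)\gamma(z)$. Multiply by $\sqrt{\pi/2}$ and let $\eps\to0$.
\end{proof}

\section{Analysis of odd degrees}

From now on $\iota=1$. We showed that any $A$ satisfying \eqref{crofton} may replace $d/2$ in Theorem \ref{max}. We now check that $A=\lfloor d/2\rfloor$ is allowed when $d$ is $3$ or $5$.

The ring $R=\R[u_0,u_1,u_2]/(u_0^2+u_1^2+u_2^2-1)$ of polynomial functions on $S^2$ has unique factorization \cite{swan}. Degrees in $R$ add under multiplication, because $u_0^2+u_1^2+u_2^2$ is irreducible. Coprime elements have finitely many common zeros, and an irreducible element has nonzero gradient at all but finitely many of its zeros. So, up to finitely many points, $\Sigma$ is the union of the zero sets of distinct irreducibles $q_1,\dots,q_s$, each with infinitely many zeros. Each $q_j$ divides $P-b_j$, for some constant $b_j$, with multiplicity $k_j\ge2$. Its degree $e_j$ is therefore $1$ or $2$.

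The zero set of $q_j$ has weight at most $\lfloor k_j/2\rfloor$, and by Crofton's formula its length is at most $2\pi e_j$. Thus $W(P)\le2\pi\lfloor d/2\rfloor$ whenever $\sum_jk_je_j\le d$. This holds if all the $b_j$ are equal.

Suppose then that $b_1\ne b_2$. We claim that $q_1$ and $q_2$ define parallel planes.

If $e_1=e_2=2$, consider the vector field $u\times\nabla P$. Its components have degree at most $5$ and are divisible by $q_1q_2$. The quotient is a nonzero affine vector field tangent to the sphere, and hence is an infinitesimal rotation. It annihilates $P$, so $\{P=b_1\}$ is a finite union of circles and points. Then $q_1$ has infinitely many zeros in common with an element of degree one, which is impossible.

We may therefore take $q_1=u_0-t$ with $|t|<1$. Write $P-b_2=q_2^2v$, so that
\[
q_2^2v\equiv b_1-b_2\pmod{q_1^2}.
\]
The ring $R/(q_1)$ consists of the real trigonometric polynomials, and its only units are the nonzero constants. So $q_2=\lambda+q_1l$ and $v=\lambda'+q_1l'$, with nonzero constants $\lambda,\lambda'$. Suppose $e_2=2$. Then $l$ has degree one and $l'$ is constant, and the congruence shows that $q_1$ divides $2\lambda'l+\lambda l'$. This makes $q_2$ a quadratic polynomial in $u_0$ with a real root, contrary to irreducibility. Hence $e_2=1$ and $l$ is constant, proving the claim.

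Every $b_j$ differs from $b_1$ or from $b_2$, so we may take $q_j=u_0-t_j$ for all $j$. Let $\phi(u_0)$ be the average of $P$ over rotations about the $u_0$-axis. Then $\prod_jq_j^{k_j}$ divides $P-\phi(u_0)$. Either $\sum_jk_j\le d$, a case already dealt with, or $P=\phi(u_0)$. In the latter case $W(P)\le2\pi\sum_zm_1(\phi,z)$. This sum is an integer, and it is at most $\frac12(d-1)+\frac12$, because the jumps of $\sgn\phi'$ add up to at least $-2$. So it is at most $\lfloor d/2\rfloor$.

Together with Theorem \ref{max} and the example \eqref{example}, this proves the following.

\begin{thm}
Let $d\ge2$ be even, or let $d\in\{3,5\}$. The largest number of local maxima of a polynomial of degree at most $d$ on $Q_n$ is $(\lfloor d/2\rfloor+o(1))\midn$.
\end{thm}

In particular, a cubic can have asymptotically no more local maxima than a quadratic. We expect the same formula for odd $d\ge7$, but have not proved it. Our arguments use compactness and give no rate for the error term, so they also leave open the exact maximum for $d\ge3$.

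\end{document}
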